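\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks

\begin{document}

\title{The Gibbs Sampler for Bayesian Matrix Completion:\\
Near-Optimal Rate in Polynomial Time\\ from any Starting Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
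Bayesian matrix completion is usually carried out by writing the unknown matrix as $UV^T$, putting Gaussian priors on the factors, and averaging the iterates of the Gibbs sampler that draws $U$ and $V$ in turn. Known risk bounds concern the exact posterior, which is not log-concave, and say nothing about what the sampler returns in a feasible time. We prove oracle inequalities for the output of the sampler itself, with explicit fixed prior variances. Started anywhere and run for polynomially many sweeps, it estimates every bounded $m\times p$ matrix of rank $r$ from $n$ noisy entries at the minimax rate $r(m+p)/n$, up to a factor $\log^2(m+p)$. The sampling distribution may be non-uniform, provided it is comparable to the product of its smoothed marginals. No incoherence, condition number or signal strength assumption is made. Under a completely arbitrary sampling distribution, the sampler attains the minimax rate over max-norm balls, up to a logarithmic factor. The factors must have a constant multiple of $r$ columns: with exactly $r$ columns, we show that the sampler can fail for an exponentially long time.
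\end{abstract}

\section{Introduction}

Bayesian matrix factorization has been a standard tool for recommender systems since the Netflix competition~\cite{LimTeh,SM}. Each user and each item receives a Gaussian feature vector, and a rating is modelled as a noisy inner product. Given the item vectors, the user vectors are independent Gaussians under the posterior, and conversely. One therefore draws the two groups alternately and averages the predictions. This paper asks whether the matrix so computed is a good estimator.

Let $M^0$ be an unknown $m\times p$ matrix. We observe i.i.d.\ pairs $(X_t,Y_t)$ with
\begin{equation}\label{model}
Y_t=M^0_{X_t}+\varepsilon_t,\qquad t=1,\dots,n,
\end{equation}
where $n\le mp$ and the position $X_t=(I_t,J_t)$ has an unknown distribution $\Pi$. We put $N=m+p$ and
\[
\|M\|_\Pi^2=\sum_{i,j}\Pi_{ij}M_{ij}^2,\qquad \|M\|_n^2=\frac1n\sum_{t=1}^nM_{X_t}^2 .
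\]
The norm $\|\cdot\|_n$ and its inner product are also applied to the vectors $Y$ and $\varepsilon$. The excess prediction risk of $M$ is $\|M-M^0\|_\Pi^2$.

For convex penalized methods, statistics and computation are both well understood. Nuclear-norm estimators attain the rate $rN/n$ for bounded matrices of rank $r$, up to logarithms, when $\Pi$ is close to the uniform distribution or to a product~\cite{Klopp,KLT,NW}. This rate is minimax~\cite{KLT}. Max-norm estimators handle general sampling distributions, at a rate of order $\sqrt{N/n}$~\cite{CaiZhou,FS}.

On the Bayesian side, Mai and Alquier~\cite{MA} proved a near-minimax oracle inequality under an arbitrary $\Pi$, for a prior with bounded support designed for the purpose. They closed with two questions: whether the estimator based on Gaussian priors is optimal, and whether there is a faster algorithm. Much is now known about the first. Suzuki~\cite{Suzuki} treated truncated Gaussian priors. Alquier and Ridgway~\cite{AR} treated tempered posteriors with conjugate priors, as well as their best variational approximations. Mai~\cite{Mai} treated a spectral Student prior. These results concern an exact integral, or the global solution of a non-convex problem. They do not cover an algorithm stopped after polynomially many steps.

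Much less is known about computation. The closest result is due to Moitra and Risteski~\cite{MR}. They show that Langevin dynamics for symmetric, incoherent matrix completion mixes locally in polynomial time, when it is started near the minimizers and the inverse temperature exceeds a polynomial in the dimension and the condition number. Tolbert~\cite{Tolbert} considers a nuclear-norm prior on the matrix itself; at a fixed noise level such a posterior is log-concave, unlike the factorized one. For the Gibbs sampler on the factors we know of no polynomial-time guarantee, and poor mixing has been reported in experiments~\cite{CG}.

In this paper we show that this sampler, unmodified and started at an arbitrary point, returns a near-minimax estimator in polynomial time. This addresses the two questions of~\cite{MA} together, for Gaussian priors with fixed variances. The result is stated in Section~\ref{sec:main}. In Section~\ref{sec:algo} we give the cost of the algorithm and show that superfluous columns in the factors are necessary. The main theorem is proved in the appendix.

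\section{Main Result}\label{sec:main}

We regard the row indices $i$ and the column indices $j$ as disjoint sets, and write $a,b$ for any of these $N$ indices. Let $\Pi_a$ be the probability that $X_1$ falls in the row or column $a$, and let $n_a$ be the number of observations that do. Define the smoothed marginals
\[
q_a=\frac{n_a}{n}+\frac1N,\qquad \bar q_a=\Pi_a+\frac1N .
\]

\begin{assume}\label{A1}
The noise is centred and independent of the positions. For a known constant $L$, we have $\max_{i,j}|M^0_{ij}|\le L$ and $\E\exp(|\varepsilon_1|/L)\le2$.
\end{assume}

This is the setting of~\cite{MA}, with a single constant for the signal and the noise. The next assumption is used only in the first part of the theorem.

\begin{assume}\label{A2}
For some $\mu\ge1$, we have $\mu^{-1}\bar q_i\bar q_j\le\Pi_{ij}\le\mu\,\bar q_i\bar q_j$ for all $i,j$.
\end{assume}

The uniform distribution satisfies it with $\mu=4$. More generally it holds for any $\Pi$ within a constant factor of a product distribution whose marginals are at least of order $1/N$. There is no upper bound on the marginals, so some items may be far more popular than others.

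We now describe the prior. Let $U\in\R^{m\times K}$ and $V\in\R^{p\times K}$, and let $W=(U,V)$ be the $N\times K$ matrix obtained by stacking them. Its rows are denoted by $w_a$, or by $u_i$ and $v_j$. Fix $\tau,\kappa>0$ and put $\beta=n/\tau$. Under the prior $\pi$ the rows are independent, with
\[
w_a\sim\mathcal N\big(0,(\beta\kappa q_a)^{-1}I_K\big).
\]
Weighting by the numbers of observations is common in collaborative filtering~\cite{Zhou}, and the smoothing is that of~\cite{FSSS}. The Gaussian likelihood with variance $\tau$ gives the posterior
\begin{equation}\label{post}
\rho(dW)\propto e^{-\beta f(W)}dW,\qquad
f(W)=\frac12\|Y-UV^T\|_n^2+\frac\kappa2\sum_aq_a|w_a|^2 .
\end{equation}
From an initial value $V_0$, the Gibbs sampler draws $U_s\sim\rho(\cdot\mid V_{s-1})$ and then $V_s\sim\rho(\cdot\mid U_s)$, for $s=1,2,\dots$ Its output after $T$ sweeps and the exact posterior mean are
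\[
\widehat M_T=\frac1T\sum_{s=1}^T\big[U_sV_s^T\big]_L,\qquad \widehat M_\rho=\int UV^T\rho(dW).
\]
Here $[\cdot]_L$ clips each entry to $[-L,L]$. Only the predictions are clipped, not the chain.

Let $\|M\|_{\max}$ be the max-norm, that is, the smallest value of $\max_a|w_a|^2$ over all factorizations $M=UV^T$ of any width. Let $\E_{V_0}$ denote expectation over the chain, given the data.

\begin{theorem}\label{main}
There are absolute constants $A$ and $C$ such that the following holds. Let Assumption~\ref{A1} be satisfied, and take
\[
\kappa=AL\log(N)\sqrt{\frac Nn},\qquad 1\le K\le N,\qquad 0<\tau\le L^2,\qquad T\ge\frac{L^2n^3}{\tau N^2}.
\]
Suppose that $\kappa\le L$ and $\tau KN/n\le L^2$. Let
\[
\mathcal R=\max\Big\{\sup_{V_0}\E_{V_0}\|\widehat M_T-M^0\|_\Pi^2,\ \|\widehat M_\rho-M^0\|_\Pi^2\Big\}.
\]
Then, with probability at least $1-CN^{-2}$ over the data:
\begin{itemize}
\item[(a)] if Assumption~\ref{A2} holds,
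\[
\mathcal R\le C\mu^5\min_{1\le r\le K/(C\mu^4)}\ \inf_{\rank(M)\le r}
\Big\{\|M-M^0\|_\Pi^2+r\kappa^2+\frac{\tau KN}{n}\Big\};
\]
\item[(b)] whatever the distribution $\Pi$,
\[
\mathcal R\le C\inf_{\|M\|_{\max}\le\kappa K/16}
\Big\{\|M-M^0\|_\Pi^2+\kappa\|M\|_{\max}+\kappa^2+\frac{\tau KN}{n}\Big\}.
\]
\end{itemize}
\end{theorem}

The conditions $\kappa\le L$ and $\tau KN/n\le L^2$ only exclude cases where the bounds exceed the risk of the zero matrix.

The proof does not go through a mixing time. Relative entropy decreases along the chain, so at most times it decreases very little. This is the idea of local stationarity, developed by Balasubramanian et al.~\cite{BCESZ} for Langevin algorithms and by Liu et al.~\cite{LMRRW}, who deduce weak recovery by Glauber dynamics in spiked models. By itself it is a first-order property, whereas $f$ has saddle points with large risk. The main new step is a functional inequality for $\rho$ which shows that a locally stationary law also satisfies a \emph{second-order} condition at most of its points: the matrix of residuals has no large singular value.

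We then prove that all such points are accurate. This part builds on the landscape analyses of~\cite{BNS,ChenLi,GJZ}, and on the use of extra columns to offset poor restricted isometry constants, as in~\cite{MZ,Zhang}. For matrix completion, \cite{ChenLi,GJZ} add a penalty on large rows, which the Gibbs sampler does not have. We work instead with the much weaker row bound supplied by the Gaussian prior, through a PAC-Bayesian comparison of $\|\cdot\|_n$ and $\|\cdot\|_\Pi$.

\begin{remark}
Let the noise be $\mathcal N(0,\sigma^2)$ with $2\sigma\le L$, and take $\tau=\sigma^2$, so that $\rho$ is the ordinary, untempered posterior. If $\rank(M^0)\le r$ and $K=\lceil C\mu^4r\rceil$, part (a) gives
\[
\mathcal R\le C_\mu\frac{L^2\,r(m+p)\log^2(m+p)}{n}.
\]
For $\sigma$ of order $L$ this matches the lower bound of~\cite{KLT}, up to the logarithms. Nothing is assumed about the singular values or vectors of $M^0$.
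\end{remark}

\begin{remark}
If $\|M^0\|_{\max}\le\lambda$, where $\lambda\ge L$, and $K=\lceil16\lambda/\kappa\rceil$, part (b) gives the rate $L\lambda\log(N)\sqrt{N/n}$ for every $\Pi$. Up to the logarithm, this is the minimax rate over max-norm balls for noise of order $L$~\cite{CaiZhou}. The comparison class of~\cite{MA} is contained in the ball with $\lambda=L$.
\end{remark}

\begin{remark}
A colder chain adapts to the rank. Take $K=\lfloor n/N\rfloor$, $\tau=L^2/K$ and $T\ge n^4/N^3$. Then $\tau KN/n\le\kappa^2$ and $\kappa^2K\ge16L^2$, while (b) with $M=0$ gives $\mathcal R\le CL^2$. So the upper limits on $r$ and on $\|M\|_{\max}$ can be dropped. A single run then satisfies both inequalities without knowledge of the rank, the max-norm or $\mu$.
\end{remark}

\section{The algorithm and the choice of $K$}\label{sec:algo}

\subsection{The conditional distributions}

Let $e_{ij}=e_{ji}$ be the fraction of the observations located at $(i,j)$. Put $e_{ab}=0$ when $a,b$ are both rows or both columns. Given $V$, the rows of $U$ are independent under $\rho$, and conversely. Their laws are $\mathcal N(\bar w_a,(\beta P_a)^{-1})$, where
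\begin{equation}\label{cond}
P_a=\kappa q_aI_K+\sum_be_{ab}w_bw_b^T,\qquad
\bar w_i=P_i^{-1}\frac1n\sum_{t:I_t=i}Y_tv_{J_t},
\end{equation}
and $\bar w_j$ is defined symmetrically. A sweep thus costs $O(nK^2+NK^3)$ operations. In the sparse regime where $n/N$ and $K$ are polylogarithmic and $\tau$ is of order $L^2$, Theorem~\ref{main} requires $N$ sweeps and $N^2$ operations to run the chain, up to logarithmic factors.

\subsection{Superfluous columns are necessary}

Part (a) requires $K$ to be a multiple of the rank. It is false for $K=r$, even without noise. The example is a block reweighting of the kind used by Cheng and Ge~\cite{ChengGe} to produce spurious local minima.

\begin{proposition}\label{trap}
There is an absolute constant $c>0$ with the following property. Let $m=p$ be even, $M^0_{ij}=1$ for all $i,j$, $\varepsilon=0$ and $K=L=\tau=1$. Let $\kappa$ be as in Theorem~\ref{main}, and suppose that $\kappa\le c$. For some $\Pi$ satisfying Assumption~\ref{A2} with $\mu=225$, with probability at least $1-e^{-N}$ there is a $V_0$ such that
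\[
\E_{V_0}\|\widehat M_T-M^0\|_\Pi^2\ge c\qquad\text{for all }T\le e^{cn}.
\]
\end{proposition}

\begin{proof}
Split the rows and the columns into halves, and put $\theta=1/200$. Let $\Pi$ spread mass $1-\theta$ uniformly on the two diagonal blocks and mass $\theta$ uniformly on the other two. For small $c$ the ratio $n/N$ is large. By Hoeffding's inequality, with the stated probability the empirical mass of each of the at most $2^N$ rectangles is within $\theta/10$ of its true mass.

Let $\cA=\{f\le4\theta\}$. For $W\in\cA$ the set $\{u_iv_j\le0\}$ has empirical mass at most $8\theta$. Its complement is a disjoint union of two rectangles, so its true mass is at most $9\theta$. Hence $u_iv_j>0$ on at least $90\%$ of each diagonal block. For each block $k=1,2$ there is therefore a sign $s_k$ shared by at least $90\%$ of its $u_i$ and at least $90\%$ of its $v_j$. These signs are locally constant on $\cA$. Let $\cA_-$ be the part of $\cA$ where $s_1s_2=-1$. As $f$ is convex in $U$ and in $V$ separately, an update from $\cA_-$ that lands in $\cA$ lands in $\cA_-$.

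A cube of small constant side $c'$, centred at the vector equal to $1$ on the first halves and $-1$ on the second, lies in $\cA_-\cap\{f\le3\theta\}$. Also $\int e^{-nf/8}dW\le1$, because $n\kappa/N$ is large. Thus
\[
\frac{\rho(\cA^c)}{\rho(\cA_-)}\le\frac{e^{-7\theta n/2}}{(c')^Ne^{-3\theta n}}\le e^{-\theta n/4}.
\]
Each update preserves $\rho$. So the chain started from $\rho(\cdot\mid\cA_-)$ leaves $\cA_-$ within $e^{cn}$ sweeps with probability at most $2e^{cn-\theta n/4}\le1/2$, and the same holds for some fixed $V_0$. While it stays, at least $81\%$ of the entries of $U_sV_s^T$ in the off-diagonal blocks are negative. The mean of $\widehat M_T$ over those blocks is then at most $0.19$, and $\|\widehat M_T-M^0\|_\Pi^2\ge\theta/2$.
\end{proof}

\section{Conclusion}

With Gaussian priors of the right variance and a few superfluous columns, the plain Gibbs sampler is a polynomial-time, near-minimax method for noisy matrix completion. Several questions remain open. We do not show that the chain approaches $\rho$ in total variation, which matters for credible sets. We do not cover inverse-Gamma or Wishart hyperpriors on the variances. Without Assumption~\ref{A2} we obtain only the rate of part (b), whereas the exact estimator of~\cite{MA} has a rate of order $1/n$. Finally, we do not expect the logarithmic factor or the number of sweeps to be optimal.

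\section*{Appendix: Proof of Theorem~\ref{main}}

Throughout, $\ell=\log N$, and $C$ denotes absolute constants that do not depend on the large constant $A$. We write $\rho(g)=\int g\,d\rho$, and $\cK$ for the Kullback--Leibler divergence. For a matrix $H=(H_U,H_V)$ with $N$ rows $H_a$, put $|H|_q^2=\sum_aq_a|H_a|^2$. For an $m\times p$ matrix $M$, let $\|M\|_q$ and $\|M\|_{q,1}$ be the Frobenius and nuclear norms of $(\sqrt{q_iq_j}M_{ij})$. Then $\|H_UH_V^T\|_{q,1}\le|H|_q^2/2$. Note that
\[
\sum_aq_a=3,\qquad q_a\ge1/N,\qquad\sum_be_{ab}\le q_a .
\]
Let $y_a$ be $1/n$ times the sum of $Y_t^2$ over the observations in the row or column $a$. Define
\[
\Gamma(W)=\sum_iq_iu_iu_i^T-\sum_jq_jv_jv_j^T,\qquad
\eta^2=\kappa^2+\frac{KN}\beta,\qquad \Lambda=(C_0+11)\frac{L^2}\kappa,
\]
where $C_0$ is the absolute constant in (S1) below. The hypotheses and $n\le N^2$ give $n\ge A^2N\ell^2$ and
\begin{equation}\label{num}
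\frac{N\ell^2}\beta\le\frac{\kappa^2}{A^2},\quad
\frac K\beta\le\frac{L^2}N\le\kappa^2,\quad
L\le\Lambda\le CN\kappa,\quad
\frac{\Lambda N\ell^2}n\le C\kappa,\quad
\frac{\Lambda^2\ell^2}n\le C\kappa^2 .
\end{equation}

We begin with two lemmas. The first contains all that we need about the data. Factor matrices of different widths are compared after adding zero columns.

\begin{lemma}\label{sample}
Let $W^*=(U^*,V^*)$ be deterministic, with $\max_a|w_a^*|^2\le\Lambda$, and let $M^*=U^*V^{*T}$. With probability at least $1-CN^{-2}$:
\begin{itemize}
\item[(S1)] $\bar q_a/2\le q_a\le3\bar q_a/2$ and $y_a\le C_0L^2q_a$ for all $a$;
\item[(S2)] $|\langle\varepsilon,M\rangle_n|\le(\kappa/8)\|M\|_{q,1}$ for all $M$;
\item[(S3)] $\|M^*-M^0\|_n^2\le2\|M^*-M^0\|_\Pi^2+C\kappa^2$ and $\|\Gamma(W^*)-\E\Gamma(W^*)\|_F\le C\kappa$;
\item[(S4)] for $W^\circ\in\{0,W^*\}$ and all $W$ of any width with $\max_a|w_a|^2\le4\Lambda$, the matrix $\Delta=UV^T-U^\circ V^{\circ T}$ satisfies
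\[
\|\Delta\|_\Pi^2\le C\big(\|\Delta\|_n^2+\kappa|W-W^\circ|_q^2+\kappa^2\big),
\]
and also the same inequality with $\|\cdot\|_\Pi$ and $\|\cdot\|_n$ exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $q_a$ follow from Bernstein's inequality. Outside an event of probability $2N^{-3}$, each $\varepsilon_t$ equals $\tilde\varepsilon_t=\varepsilon_t\mathbf 1\{|\varepsilon_t|\le5L\ell\}$. For $\theta=1/(10L^2\ell)$ we have $\theta\tilde\varepsilon_t^2\le|\varepsilon_t|/(2L)$, so
\[
\E\exp\big(\theta\tilde\varepsilon_t^2\mathbf 1\{a\in\{I_t,J_t\}\}\big)
\le1+\theta\Pi_a\E\big[\varepsilon_t^2e^{|\varepsilon_t|/(2L)}\big]\le\exp(C\theta L^2\Pi_a).
\]
Chernoff's bound gives $y_a\le CL^2(q_a+\Pi_a+\ell^2/n)$ for all $a$, and (S1) follows.

For (S2), consider the $m\times p$ matrix whose only non-zero entry is $\varepsilon_t/(n\sqrt{\bar q_{I_t}\bar q_{J_t}})$, at position $X_t$. These matrices are independent and centred, with sub-exponential scale $CLN/n$. Since $\sum_j\Pi_{ij}/(\bar q_i\bar q_j)\le N$, and likewise for columns, their total variance parameter is at most $CL^2N/n$. By the matrix Bernstein inequality~\cite[Theorem 6.2]{Tropp}, applied to their symmetric dilations, their sum has operator norm at most $CL(\sqrt{N\ell/n}+N\ell/n)\le C\kappa/A$ with probability at least $1-N^{-2}$. Duality and (S1) give (S2).

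The first part of (S3) is Bernstein's inequality for variables bounded by $4\Lambda^2$. Next, $\Gamma(W^*)-\E\Gamma(W^*)$ is the centred mean of $n$ i.i.d.\ matrices of Frobenius norm at most $2\Lambda$. Its norm is at most $C\Lambda\sqrt{\ell/n}$, by the bounded differences inequality. In both cases we conclude with~\eqref{num}.

For (S4) we combine PAC-Bayesian margin bounds~\cite{LST} over all scales; the outcome is a localized version of the optimistic rates of~\cite{SST}. We have $|\Delta_{ij}|\le8\Lambda$. Fix a scale $h=4\Lambda2^{-s}$ with $0\le s\le\lceil\log_2n\rceil$, and let $k=\lceil C\ell\Lambda^2/h^2\rceil$. Let $Q_W$ be the law of the $N\times k$ matrix $\xi=WG+\sqrt\Lambda G'$, where $G$ and $G'$ are independent standard Gaussian matrices. By joint convexity of the divergence,
\[
\cK(Q_W,Q_{W^\circ})\le\frac{k\|W-W^\circ\|_F^2}{2\Lambda}.
\]
Put $\tilde\Delta_{ij}=\xi_i\cdot\xi_j/k-(U^\circ V^{\circ T})_{ij}$, which depends on $\xi$ only. Under $Q_W$, the difference $\tilde\Delta_{ij}-\Delta_{ij}$ is a mean of $k$ i.i.d.\ centred variables with sub-exponential norm at most $C\Lambda$. Hence
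\begin{equation}\label{margin}
Q_W\big(|\tilde\Delta_{ij}-\Delta_{ij}|>h/4\big)\le1/n .
\end{equation}
Let $\Pi_n$ be the empirical law of the positions. Let $\alpha(\xi)$ and $\alpha_n(\xi)$ be the masses of $\{|\tilde\Delta|>3h/4\}$ under $\Pi$ and $\Pi_n$. For fixed $\xi$, the binomial moment generating function gives $\E e^{n(\alpha/2-\alpha_n)}\le1$ and $\E e^{n(\alpha_n-2\alpha)}\le1$. Integrate against $Q_{W^\circ}$, and apply Markov's inequality and the Donsker--Varadhan inequality. With probability at least $1-2N^{-3}$, for all laws $Q$,
\[
Q(\alpha)\le2Q(\alpha_n)+\frac2n\big(\cK(Q,Q_{W^\circ})+3\ell\big),
\]
and the same holds with $\alpha$ and $\alpha_n$ exchanged. Taking $Q=Q_W$ and using~\eqref{margin},
\[
h^2\,\Pi(|\Delta|>h)\le2h^2\,\Pi_n(|\Delta|>h/2)+\frac{C\ell}n\big(\Lambda\|W-W^\circ\|_F^2+\Lambda^2\big),
\]
and likewise with $\Pi$ and $\Pi_n$ exchanged. There are at most $C\ell$ scales. For $|x|\le8\Lambda$,
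\[
x^2\le4\sum_hh^2\mathbf 1\{|x|>h\}+(4\Lambda/n)^2,\qquad\sum_hh^2\mathbf 1\{|x|>h/2\}\le6x^2 .
\]
Summing over $h$, and using $\|W-W^\circ\|_F^2\le N|W-W^\circ|_q^2$ and~\eqref{num}, proves (S4).
\end{proof}

The second lemma is a classical identity, known for Gaussian measures as the Skorokhod isometry.

\begin{lemma}\label{ibp}
Let $F$ be a $C^1$ vector field on $\R^{N\times K}$ such that $F$ and its Jacobian $\nabla F$ grow at most polynomially. Then
\[
\rho\big(\beta\nabla^2f(F,F)+\tr[(\nabla F)^2]\big)=\rho\big((\beta\nabla f\cdot F-\dv F)^2\big)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $F$ be smooth with compact support, and put $g=\beta\nabla f\cdot F-\dv F$. Integration by parts gives
\[
\rho(g^2)=\rho(F\cdot\nabla g)=\rho\big(\beta\nabla^2f(F,F)+\beta\nabla f\cdot(\nabla F)F-F\cdot\nabla\dv F\big).
\]
A second integration by parts replaces the middle term by $\dv((\nabla F)F)=\tr[(\nabla F)^2]+F\cdot\nabla\dv F$. The general case follows by mollification and truncation, since $\rho$ has Gaussian tails.
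\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We work on the event of Lemma~\ref{sample}. The matrix $W^*$ is chosen in Step~3, once for each part of the theorem. In what follows $\psi$ denotes any bounded $C^1$ function of $W$ with bounded gradient, and
\[
|\nabla\psi|_*^2=\sum_a\frac{|\nabla_a\psi|^2}{\beta\kappa q_a},\qquad\cI(\psi)=\rho\big(|\nabla\psi|_*^2\big).
\]
Steps 1 and 2 show that, when $\cI(\psi)$ is small, the measure $\psi^2\rho$ sits on approximate second-order critical points with balanced factors. Step~3 shows that these points are accurate. Step~4 shows that at most times the law of the chain is close to such a measure.

\subsubsection*{Step 1: approximate second-order criticality}

Put $\zeta_a=(\beta P_a)^{1/2}(w_a-\bar w_a)$. Given $V$, the $\zeta_i$ are independent standard Gaussian vectors under $\rho$, and so are the $\zeta_j$ given $U$. Let $f_a\ge0$ be the sum of the terms of $f$ that involve $w_a$. Completing the square gives
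\begin{equation}\label{square}
\kappa q_a|w_a|^2\le2f_a=y_a-\bar w_a^TP_a\bar w_a+\frac{|\zeta_a|^2}\beta,\qquad
\nabla_af=\beta^{-1/2}P_a^{1/2}\zeta_a .
\end{equation}
In particular $\bar w_a^TP_a\bar w_a\le y_a$. For $H\in\R^{N\times K}$ define
\[
|H|_W^2=\sum_aH_a^TP_aH_a=\|H_UV^T\|_n^2+\|UH_V^T\|_n^2+\kappa|H|_q^2 .
\]
Let $R=R(W)$ be the symmetric $N\times N$ matrix with $R_{ij}=R_{ji}=\frac1n\sum_{t:X_t=(i,j)}(Y_t-u_i\cdot v_j)$ and with zero diagonal blocks. For $H$ of any width, $\tr(H^TRH)=2\langle Y-UV^T,H_UH_V^T\rangle_n$. Hence, for $H\in\R^{N\times K}$,
\begin{equation}\label{hess}
\nabla^2f(H,H)=\|H_UV^T+UH_V^T\|_n^2+\kappa|H|_q^2-\tr(H^TRH)\le2|H|_W^2-\tr(H^TRH).
\end{equation}
Finally, define
\[
\Sigma=\kappa I_K+\sum_aq_aw_aw_a^T,\quad S=\frac{\Sigma^{-1/2}}{\|\Sigma^{-1/2}\|_F},\quad
h_a=\tr(SP_aS)=\kappa q_a+\sum_be_{ab}|Sw_b|^2 .
\]
The matrix $S$ favours the directions of $\R^K$ that $W$ uses least. Let $\cG$ be the set of $W$ such that:
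\begin{itemize}
\item[(G1)] $|\zeta_a|^2\le2K+9\ell$ for all $a$;
\item[(G2)] the sum of $\bar w_a^TP_a^{1/2}\zeta_a$ over the rows, and the sum over the columns, are each at most $L\sqrt{8C_0\ell}$;
\item[(G3)] $R\preceq4\diag(h)$.
\end{itemize}
By~\eqref{num}, \eqref{square}, (S1) and $L\sqrt{\ell/\beta}\le L^2\sqrt\ell\,N/n\le\kappa^2$, every $W\in\cG$ satisfies
\begin{equation}\label{first}
\max_a|w_a|^2\le\Lambda,\qquad|\nabla f\cdot H|\le C\eta|H|_W\ \text{ for all }H,\qquad\nabla f\cdot W\le C\eta^2 .
\end{equation}
The aim of this step is the inequality
\begin{equation}\label{hardy}
\rho(\psi^2\mathbf 1_{\cG^c})\le CN^{-2}\rho(\psi^2)+C\,\cI(\psi).
\end{equation}

Let $\mathcal B$ be the event that (G1) or (G2) fails for the rows. The bound $\mathbb P(\chi^2_K>2K+3x)\le e^{-x}$~\cite{LM} and the Gaussian tail bound give $\rho(\mathcal B\mid V)\le2N^{-2}$. Writing $\bar\psi=\rho(\psi\mid V)$, the Gaussian Poincar\'e inequality yields
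\[
\rho(\psi^2\mathbf 1_{\mathcal B})\le2\rho(\bar\psi^2\mathbf 1_{\mathcal B})+2\rho\big((\psi-\bar\psi)^2\big)\le4N^{-2}\rho(\psi^2)+2\,\cI(\psi).
\]
The columns are treated in the same way.

It remains to handle (G3). Put $Z=\diag(h)^{-1/2}R\diag(h)^{-1/2}$. Its spectrum is symmetric, so (G3) says that the operator norm $\|Z\|$ is at most $4$. We will apply Lemma~\ref{ibp} to fields that follow the top eigenvectors of $Z$, and we must first bound how fast these move.

\medskip\noindent\emph{Derivatives of $S$, $h$ and $Z$.}
Fix $W$. Let $c$ run over an orthonormal basis of $\R^{N\times K}$ for $|\cdot|_W$, and let $D_c$ be the derivative at $W$ in the direction $c$. For a scalar function $g$,
\begin{equation}\label{dual}
\sum_c(D_cg)^2=\sup_{|H|_W=1}(\nabla g\cdot H)^2\le\sum_a\frac{|\nabla_ag|^2}{\kappa q_a}.
\end{equation}
Put $\gamma=N/\kappa^2$. For $x,y\in\R^K$ we have $\nabla_a(x^T\Sigma y)=q_a\big((w_a\cdot y)x+(w_a\cdot x)y\big)$. So~\eqref{dual} and $\Sigma\succeq\kappa I_K$ give
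\[
\sum_c(x^TD_c\Sigma\,y)^2\le4\kappa^{-2}(x^T\Sigma x)(y^T\Sigma y).
\]
Work in an eigenbasis of $\Sigma$, with eigenvalues $d_k^2$, and let $Q=\Sigma^{-1/2}$. Then $(D_cQ)_{kl}=-(D_c\Sigma)_{kl}/(d_kd_l(d_k+d_l))$. The $l$-th coordinate of $D_cQ\,x$ is therefore $-\tilde x^TD_c\Sigma\,\tilde y$, where $\tilde x_k=x_k/(d_k(d_k+d_l))$ and $\tilde y$ is the $l$-th basis vector divided by $d_l$. Since $\tilde x^T\Sigma\tilde x\le|Qx|^2$ and $\tilde y^T\Sigma\tilde y=1$, summing over the $K\le N$ values of $l$ gives $\sum_c|D_cQ\,x|^2\le4\gamma|Qx|^2$. It follows that $\sum_c(D_c\log\|Q\|_F)^2\le4\gamma$, and then that $\sum_c|D_cS\,x|^2\le16\gamma|Sx|^2$. Writing $P_a$ as a sum of matrices $xx^T$, we get
\begin{equation}\label{dS}
\sum_c\tr(D_cS\,P_a\,D_cS)\le16\gamma h_a .
\end{equation}

Next, $D_ch_a=2\tr(D_cS\,P_aS)+\tr(S\,D_cP_a\,S)$. By Cauchy--Schwarz and~\eqref{dS}, the squares of the first term sum to at most $64\gamma h_a^2$. By~\eqref{dual}, those of the second sum to at most
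\[
\sum_b\frac{4e_{ab}^2|S^2w_b|^2}{\kappa q_b}\le\frac4\kappa\sum_be_{ab}|Sw_b|^2\le\frac{4h_a}\kappa\le4\gamma h_a^2,
\]
because $e_{ab}\le q_b$ and $h_a\ge\kappa/N$. Thus
\begin{equation}\label{dh}
\sum_c(D_c\log h_a)^2\le100\gamma .
\end{equation}

The derivative of $R_{ab}$ in a direction $H$ is $-e_{ab}J_{ab}$, where $J_{ab}=H_a\cdot w_b+w_a\cdot H_b$, and $\sum_be_{ab}J_{ab}^2\le2|H|_W^2$. For $y\in\R^N$, Cauchy--Schwarz and the equality in~\eqref{dual} give $\sum_c(D_cR\,y)_a^2\le2\sum_be_{ab}y_b^2$. Take $y_b=x_b/\sqrt{h_b}$ with $|x|=1$. Then
\[
\sum_{a,c}\frac{(D_cR\,y)_a^2}{h_a}\le\frac{2N}\kappa\sum_b\frac{q_bx_b^2}{h_b}\le2\gamma .
\]
The rest of $D_cZ$ is $-(\Theta_cZ+Z\Theta_c)/2$, with $\Theta_c=\diag(D_c\log h_a)$. With~\eqref{dh} we obtain
\begin{equation}\label{dZ}
\sum_c|D_cZ\,x|^2\le C\gamma(1+\|Z\|^2)\qquad\text{whenever }|x|=1 .
\end{equation}

\medskip\noindent\emph{A smooth selection of the top eigenvectors.}
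Let $k=\lceil6\ell\rceil$, so that $(3/4)^{2k}\le N^{-3}$. Put
\[
\varphi(z)=(z/4)_+^k,\qquad G=\varphi(Z),\qquad\Phi=\frac G{(1+\|G\|_F^2)^{1/2}} .
\]
Let $z_1,\dots,z_N$ be the eigenvalues of $Z$, let $t_a=(z_a/4)_+$, and let $\bar t=\max(1,t_1,\dots,t_N)$. By the Daleckii--Krein formula~\cite[Theorem V.3.3]{Bhatia}, $G$ is a $C^1$ function of $Z$. In an eigenbasis of $Z$, the entry $(D_cG)_{ab}$ is $(D_cZ)_{ab}$ times the divided difference of $\varphi$ at $z_a,z_b$. As $\varphi$ is convex and non-decreasing, the square of this divided difference is at most $\varphi'(z_a)^2+\varphi'(z_b)^2$. So~\eqref{dZ} gives
\[
\sum_c\|D_cG\|_F^2\le C\gamma k^2\sum_a\bar t^{\,2}t_a^{2k-2}.
\]
A term with $t_a\ge3\bar t/4$ is at most $2t_a^{2k}$. Any other term is at most $2N^{-3}\bar t^{\,2k}\le2N^{-3}(1+\|G\|_F^2)$. The derivative of the map $G\mapsto\Phi$ has norm at most $(1+\|G\|_F^2)^{-1/2}$. Therefore
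\begin{equation}\label{dPhi}
\sum_c\|D_c\Phi\|_F^2\le C\gamma\ell^2\big(\|\Phi\|_F^2+N^{-2}\big).
\end{equation}
Separating the eigenvalues below and above $3$, we also have
\begin{equation}\label{gain}
\tr(\Phi Z\Phi)\ge3\|\Phi\|_F^2-3N^{-2}.
\end{equation}

\medskip\noindent\emph{The test fields.}
For each of the $N$ indices $b$ and each $l\le K$, let $F^{bl}$ be the field whose row $a$ is $h_a^{-1/2}\Phi_{ab}$ times the $l$-th column of $S$. By the definition of $h_a$ and since $\|S\|_F=1$,
\[
\sum_{b,l}|F^{bl}|_W^2=\|\Phi\|_F^2\le1,\qquad\sum_{b,l}\tr\big((F^{bl})^TRF^{bl}\big)=\tr(\Phi Z\Phi).
\]
By~\eqref{hess} and~\eqref{gain},
\[
\sum_{b,l}\nabla^2f(F^{bl},F^{bl})\le-\|\Phi\|_F^2+3N^{-2}.
\]
By the product rule, \eqref{dS}, \eqref{dh} and~\eqref{dPhi},
\[
\sum_{b,l,c}|D_cF^{bl}|_W^2\le C\gamma\ell^2\big(\|\Phi\|_F^2+N^{-2}\big)\le\frac\beta4\big(\|\Phi\|_F^2+N^{-2}\big),
\]
since $\gamma\ell^2\le\beta/A^2$ and $A$ is large. In particular the fields $\psi F^{bl}$ satisfy the hypotheses of Lemma~\ref{ibp}.

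The trace of the square of a linear map is at most its squared Hilbert--Schmidt norm, for any inner product. So $\tr[(\nabla F)^2]\le\sum_c|D_cF|_W^2$ for every field $F$. Also $\sum_c(D_c\psi)^2\le\beta|\nabla\psi|_*^2$ by~\eqref{dual}. Apply Lemma~\ref{ibp} to each $\psi F^{bl}$, sum, and divide by $\beta$:
\[
0\le\rho\Big(\psi^2\big(-\|\Phi\|_F^2+3N^{-2}\big)+\tfrac12\psi^2\big(\|\Phi\|_F^2+N^{-2}\big)+2|\nabla\psi|_*^2\Big).
\]
Hence $\rho(\psi^2\|\Phi\|_F^2)\le7N^{-2}\rho(\psi^2)+4\,\cI(\psi)$. When (G3) fails, $\|\Phi\|_F^2\ge1/2$. This proves~\eqref{hardy}.

\subsubsection*{Step 2: the factors are balanced}

We show that
\begin{equation}\label{balance}
\rho\big(\psi^2\mathbf 1_\cG\|\Gamma\|_F^2\big)\le C\eta^2\big(\rho(\psi^2)+\cI(\psi)\big).
\end{equation}
Consider the field $F=(U\Gamma,-V\Gamma)$, with $\Gamma=\Gamma(W)$. The derivative of $UV^T$ along $F$ is zero. Direct computation gives
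\[
\nabla f\cdot F=\kappa\|\Gamma\|_F^2,\qquad F\cdot\nabla|W|_q^2=2\|\Gamma\|_F^2,\qquad
\dv F=(m-p)\tr\Gamma+(K+1)|W|_q^2 .
\]
Let $\chi=1/(\Lambda+|W|_q^2)$, so that $F\cdot\nabla\chi\le0$. Integrating the field $\psi^2\chi F$ by parts,
\[
\beta\kappa\,\rho\big(\psi^2\chi\|\Gamma\|_F^2\big)\le\rho\Big(\psi^2\chi N\sqrt K\|\Gamma\|_F+(K+1)\psi^2+2\chi|\psi|\,|F\cdot\nabla\psi|\Big).
\]
We have $N\sqrt K\|\Gamma\|_F\le\beta\kappa\|\Gamma\|_F^2/4+N^2K/(\beta\kappa)$. Also $|F\cdot\nabla\psi|\le\sqrt{\beta\kappa}\,\|\Gamma\|_F|W|_q|\nabla\psi|_*$, so the last term is at most $\beta\kappa\psi^2\chi\|\Gamma\|_F^2/2+2|\nabla\psi|_*^2$. Therefore
\[
\frac{\beta\kappa}4\,\rho\big(\psi^2\chi\|\Gamma\|_F^2\big)\le\Big(\frac{N^2K}{\beta\kappa\Lambda}+K+1\Big)\rho(\psi^2)+2\,\cI(\psi).
\]
On $\cG$ we have $\chi\ge1/(4\Lambda)$. Since $N\le\beta\kappa^2$ and $\Lambda\le CN\kappa$, inequality~\eqref{balance} follows.

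\subsubsection*{Step 3: points of $\cG$ are accurate}

Fix $W\in\cG$, and write $M=UV^T$ and $\Delta=M-M^*$. In both parts we start from
\begin{equation}\label{basic}
\|\Delta\|_n^2=\langle\varepsilon+M^0-M^*,\Delta\rangle_n-\langle Y-M,\Delta\rangle_n .
\end{equation}
We also use the harmonic mean of the eigenvalues of $\Sigma$,
\[
\omega=\frac K{\tr\Sigma^{-1}}=\tr(S\Sigma S)=\kappa+\sum_bq_b|Sw_b|^2 .
\]

\medskip\noindent\emph{Part (b).}
Let $M^*$ attain the infimum in (b), and put $\lambda=\|M^*\|_{\max}$. Comparison with the zero matrix shows that $\lambda\le L^2/\kappa\le\Lambda$. Let $W^*$ be a factorization of $M^*$ with $\max_a|w_a^*|^2=\lambda$. We have $\sum_ah_a\le2\kappa+\omega$ and $\omega\le\kappa+|W|_q^2/K$. So (G3) and $\lambda\le\kappa K/16$ give
\[
\langle Y-M,M^*\rangle_n\le2\lambda\sum_ah_a\le6\kappa\lambda+\frac\kappa8|W|_q^2 .
\]
By~\eqref{first}, $2\langle Y-M,M\rangle_n=\kappa|W|_q^2-\nabla f\cdot W\ge\kappa|W|_q^2-C\eta^2$. By (S2), $\langle\varepsilon,\Delta\rangle_n\le\kappa(|W|_q^2+3\lambda)/16$. Inserting these bounds in~\eqref{basic},
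\[
\frac12\|\Delta\|_n^2+\frac\kappa4|W|_q^2\le\frac12\|M^*-M^0\|_n^2+C(\kappa\lambda+\eta^2).
\]
Now (S3), (S4) and $|W-W^*|_q^2\le2|W|_q^2+6\lambda$ give
\begin{equation}\label{pointb}
\|M-M^0\|_\Pi^2\le C\big(\|M^*-M^0\|_\Pi^2+\kappa\lambda+\eta^2\big).
\end{equation}

\medskip\noindent\emph{Part (a): the comparison point.}
Let $r$ attain the minimum in (a). Write the singular value decomposition $(\sqrt{\bar q_i\bar q_j}M^0_{ij})=\sum_k\sigma_kx_ky_k^T$, with $\sigma_1\ge\sigma_2\ge\cdots$. Define $W^*\in\R^{N\times r}$ by
\[
U^*_{ik}=\sqrt{(\sigma_k-\kappa)_+/\bar q_i}\;(x_k)_i,\qquad V^*_{jk}=\sqrt{(\sigma_k-\kappa)_+/\bar q_j}\;(y_k)_j ,
\]
with zero columns for $k>\min(m,p)$. As $\E q_a=\bar q_a$, we have $\E\Gamma(W^*)=0$. Among $N\times r$ matrices, $W^*$ minimizes
\[
\sum_{i,j}\bar q_i\bar q_j(M^0_{ij}-u_i\cdot v_j)^2+\kappa\sum_a\bar q_a|w_a|^2 .
\]
Indeed, the penalty is at least $2\kappa$ times the weighted nuclear norm of $UV^T$, with equality at $W^*$, and von Neumann's trace inequality reduces the problem to soft thresholding. Replacing $u_i^*$ by zero shows that $\kappa\bar q_i|u_i^*|^2\le2L^2\bar q_i$, and similarly for $v_j^*$. Hence $\max_a|w_a^*|^2\le\Lambda$, as Lemma~\ref{sample} requires. By Assumption~\ref{A2} and the Eckart--Young theorem,
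\begin{equation}\label{approx}
\|M^*-M^0\|_\Pi^2\le\mu\Big(r\kappa^2+\sum_{k>r}\sigma_k^2\Big)\le\mu r\kappa^2+\mu^2\inf_{\rank(M')\le r}\|M'-M^0\|_\Pi^2 .
\end{equation}
By (S1), $\|\cdot\|_\Pi^2\le4\mu\|\cdot\|_q^2$ and $4\|\cdot\|_q^2\le9\mu\|\cdot\|_\Pi^2$. Put
\[
B^2=\eta^2+r\kappa^2+\|M^*-M^0\|_n^2+\|\Gamma(W)\|_F^2+\|\Gamma(W^*)\|_F^2,\qquad E^2=4\|\Delta\|_q^2+B^2 .
\]

\medskip\noindent\emph{Part (a): aligning the factors.}
This computation follows~\cite{BNS,GJZ}. In this paragraph only, row $a$ of each factor matrix is multiplied by $\sqrt{q_a}$ when matrix products are formed. Pad $W^*$ to width $K$. Replacing $W$ by $WO$ with $O$ orthogonal preserves $M$, $\|\Gamma\|_F$, \eqref{first} and (G3). So we may assume that $W^{*T}W$ is symmetric positive semidefinite. With $J=\diag(I_m,-I_p)$, expanding the squares gives
\[
\|WW^T-W^*W^{*T}\|_F^2=4\|\Delta\|_q^2+\|\Gamma(W)\|_F^2+\|\Gamma(W^*)\|_F^2-2\|W^TJW^*\|_F^2\le E^2 .
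\]
Let $\Xi=W-W^*$, $G_1=\Xi^T\Xi$ and $G_2=W^{*T}\Xi+G_1/2$. The matrix $G_2$ is symmetric, and the left side above also equals
\[
2\tr(W^{*T}WG_1)+2\|G_2\|_F^2+\tfrac12\|G_1\|_F^2 .
\]
The three terms are non-negative, so each is at most $E^2$. Since $W^T\Xi=G_2+G_1/2$ and $W^{*T}W^*=W^{*T}W-G_2+G_1/2$, the three norms $\|\Xi^T\Xi\|_F$, $\|W^T\Xi\|_F$ and $\|W^*\Xi^T\|_F$ are at most $CE$.

Now let $W_1=(U_1,V_1)$ be the first $r$ columns of $W$, and $W_2=(U_2,V_2)$ the others; in this step the subscripts do not refer to sweeps. Regard $W^*$ again as $N\times r$, and put $\delta=W_1-W^*$. The three bounds give
\begin{equation}\label{geom}
|\delta|_q^2+|\langle W_1,\delta\rangle_q|\le C\sqrt rE,\quad|W_2|_q^2\le C\sqrt KE,\quad
\|U^*\delta_V^T\|_q+\|U_2V_2^T\|_q\le CE .
\end{equation}
Moreover $\tr\Sigma^{-1}\ge\sum_{k>r}1/\Sigma_{kk}\ge(K-r)^2/(|W_2|_q^2+(K-r)\kappa)$. As $K\ge2r$,
\begin{equation}\label{omega}
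\omega\le2\kappa+4|W_2|_q^2/K\le2\kappa+CE/\sqrt K .
\end{equation}

\medskip\noindent\emph{Part (a): the main inequality.}
Let $H$ have $\delta$ as its first $r$ columns and $W_2/2$ as the others. Then $H_UV^T+UH_V^T=\Delta+\delta_U\delta_V^T$, and~\eqref{basic} becomes
\begin{multline}\label{five}
\|\Delta\|_n^2+\frac\kappa2|W_2|_q^2=\langle M^0-M^*,\Delta\rangle_n-\kappa\langle W_1,\delta\rangle_q+\langle\varepsilon,\Delta\rangle_n\\
+\nabla f\cdot H+\langle Y-M,\delta_U\delta_V^T\rangle_n .
\end{multline}
We bound the five terms, using $\sqrt r\kappa\le B\le E$. The first is at most $\|\Delta\|_n^2/2+B^2/2$. The second is at most $CBE$. The matrix $\Delta-U_2V_2^T$ has rank at most $2r$, so (S2) and~\eqref{geom} bound the third by $CBE+\kappa|W_2|_q^2/16$.

For the fourth, note that $H_UV^T=\Delta-U^*\delta_V^T-U_2V_2^T/2$. Apply (S4) to $W$ and to $(U^*,V_1)$ with $W^\circ=W^*$, and to $W_2$ with $W^\circ=0$. Treat $UH_V^T$ symmetrically. With~\eqref{geom} this gives $|H|_W^2\le C\mu E^2+C\kappa|W_2|_q^2$. By~\eqref{first},
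\[
\nabla f\cdot H\le C\sqrt\mu\,BE+\kappa|W_2|_q^2/8 .
\]

By (G3), the fifth term is at most
\[
2\sum_ah_a|\delta_a|^2=2\kappa|\delta|_q^2+2\sum_{a,b}e_{ab}|\delta_a|^2|Sw_b|^2 .
\]
The double sum is the sum of the squared norms $\|\cdot\|_n^2$ of the rank-one matrices $(|\delta_i||Sv_j|)$ and $(|Su_i||\delta_j|)$. The squared entries of their factors are at most $4\Lambda$. So (S4) with $W^\circ=0$, together with~\eqref{geom} and~\eqref{omega}, bounds the fifth term by
\[
C\big(\mu|\delta|_q^2\,\omega+\kappa|\delta|_q^2+\kappa\omega+\kappa^2\big)\le C\mu\Big(BE+\sqrt{r/K}\,E^2\Big).
\]

Inserting the five bounds in~\eqref{five}, and applying (S4) once more,
\[
\|\Delta\|_\Pi^2\le C\big(\|\Delta\|_n^2+\kappa|W_2|_q^2+BE\big)\le C\mu\Big(BE+\sqrt{r/K}\,E^2\Big).
\]
Hence $E^2\le9\mu\|\Delta\|_\Pi^2+B^2\le C\mu^2(BE+\sqrt{r/K}\,E^2)$. If $K/(\mu^4r)$ exceeds a large absolute constant, the last term is absorbed. Then $E\le C\mu^2B$ and $\|\Delta\|_\Pi^2\le C\mu^3B^2$. With (S3) and~\eqref{approx},
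\begin{equation}\label{pointa}
\|M-M^0\|_\Pi^2\le C\mu^5\Big(\inf_{\rank(M')\le r}\|M'-M^0\|_\Pi^2+r\kappa^2+\eta^2+\|\Gamma(W)\|_F^2\Big).
\end{equation}

\medskip\noindent\emph{Integrated form.}
Let $\mathfrak r\ge\eta^2$ be the value of the minimum in (a), or of the infimum in (b). In case (b), set $\mu=1$ from now on. By~\eqref{balance}, \eqref{pointb} and~\eqref{pointa},
\begin{equation}\label{good}
\rho\big(\psi^2\mathbf 1_\cG\|UV^T-M^0\|_\Pi^2\big)\le C\mu^5\big(\mathfrak r\,\rho(\psi^2)+L^2\cI(\psi)\big).
\end{equation}
Take $\psi=1$ here and in~\eqref{hardy}. By~\eqref{square}, $\rho(|w_a|^4)\le C\Lambda^2$ for all $a$. Splitting the integral that defines $\widehat M_\rho$ and using Cauchy--Schwarz on $\cG^c$,
\[
\|\widehat M_\rho-M^0\|_\Pi^2\le C\mu^5\mathfrak r+CN^{-2}\Lambda^2\le C\mu^5\mathfrak r .
\]
This is the claim for the posterior mean. For the chain we use the loss $\mathcal L(W)=\|[UV^T]_L-M^0\|_\Pi^2\le4L^2$. Clipping does not increase the error, so~\eqref{hardy} and~\eqref{good} give
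\begin{equation}\label{key}
\rho(\psi^2\mathcal L)\le C\mu^5\big(\mathfrak r\,\rho(\psi^2)+L^2\cI(\psi)\big).
\end{equation}

\subsubsection*{Step 4: the Gibbs sampler}

By~\eqref{square}, conditionally on any value of the other factor,
\begin{equation}\label{moment}
\kappa q_a\,\E|w_a|^2\le\E[2f_a]\le y_a+K/\beta\le\kappa q_a\Lambda .
\end{equation}

\medskip\noindent\emph{One update has a smoothing effect.}
Let $\phi$ be a bounded measurable function of $U$, and let $\psi(V)=\rho(\phi\mid V)$, which is smooth. For a direction $H$ with $H_U=0$, we have $\nabla\psi\cdot H=-\mathrm{Cov}(\phi,\beta\nabla f\cdot H\mid V)$. Moreover
\[
\nabla_i(\nabla f\cdot H)=\frac1n\sum_{t:I_t=i}\Big[(u_i\cdot H_{J_t})\,v_{J_t}-(Y_t-u_i\cdot v_{J_t})\,H_{J_t}\Big].
\]
Use $P_i\succeq\sum_je_{ij}v_jv_j^T$ for the first part of this sum, and $P_i\succeq\kappa q_iI_K$ for the second. Cauchy--Schwarz then gives
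\[
\big|P_i^{-1/2}\nabla_i(\nabla f\cdot H)\big|^2\le\frac{4f_i}{\kappa q_i}\sum_je_{ij}|H_j|^2 .
\]
By the Gaussian Poincar\'e inequality and~\eqref{moment}, $\Var(\beta\nabla f\cdot H\mid V)\le2\beta\Lambda|H|_q^2$. Taking the supremum over $\beta\kappa|H|_q^2\le1$,
\[
|\nabla\psi|_*^2\le\frac{2\Lambda}\kappa\Var(\phi\mid V).
\]
In particular~\eqref{key} applies to $\psi$. Since $\phi^2\le2\psi^2+2(\phi-\psi)^2$ and $\rho(\psi^2)\le\rho(\phi^2)$,
\begin{equation}\label{keygibbs}
\rho(\phi^2\mathcal L)\le C\mu^5\Big(\mathfrak r\,\rho(\phi^2)+\frac{L^4}{\kappa^2}\,\rho\big(\Var(\phi\mid V)\big)\Big).
\end{equation}
Truncation does not increase variances, so~\eqref{keygibbs} extends to every square-integrable $\phi(U)$.

\medskip\noindent\emph{Entropy pays for the variance term.}
The law of $(U_s,V_s)$ has a density $g_s(U)$ with respect to $\rho$, and the law of $V_s$ has density $\rho(g_s\mid V)$ with respect to the marginal of $\rho$. Let $\cK_s$ and $\cK_s'$ be the divergences of the laws of $U_s$ and $V_s$ from the corresponding marginals of $\rho$. By data processing, $\cK_{s+1}\le\cK_s'$. If $g\ge0$ and $\E g=1$, Jensen's inequality gives
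\[
\Var(\sqrt g)=1-(\E\sqrt g)^2\le-2\log\E\sqrt g\le\E[g\log g].
\]
Applying this conditionally on $V$, after normalization,
\[
\rho\big(\Var(\sqrt{g_s}\mid V)\big)\le\cK_s-\cK_s'\le\cK_s-\cK_{s+1}.
\]
Take $\phi=\sqrt{g_s}$ in~\eqref{keygibbs} and sum over $2\le s\le T$. By convexity,
\begin{equation}\label{sum}
\E_{V_0}\|\widehat M_T-M^0\|_\Pi^2\le\frac{4L^2}T+C\mu^5\Big(\mathfrak r+\frac{L^4\cK_2}{\kappa^2T}\Big).
\end{equation}

\medskip\noindent\emph{The initial entropy.}
Put $\mathcal E=\beta\|Y-UV^T\|_n^2/2\ge0$. As $\pi(e^{-\mathcal E})\le1$, every law $\nu$ satisfies $\cK(\nu,\rho)\le\cK(\nu,\pi)+\nu(\mathcal E)$. Let $\pi_U$ be the prior on $U$. A Gaussian integral gives, for every $V$,
\begin{align*}
\cK\big(\rho(\cdot\mid V),\pi_U\big)+\rho(\mathcal E\mid V)=-\log\int e^{-\mathcal E}d\pi_U
&\le\frac12\sum_i\Big(\beta y_i+\log\det\frac{P_i}{\kappa q_i}\Big)\\
&\le\frac12\sum_i\Big(\beta y_i+\sum_j\frac{e_{ij}|v_j|^2}{\kappa q_i}\Big).
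\end{align*}
The same holds with $U$ and $V$ exchanged. Let $\nu$ be the law of the second sweep $(U_2,V_2)$ given $V_1$, and apply the chain rule for $\cK(\nu,\pi)$. Then average over $V_1$, using convexity of the divergence. By~\eqref{moment}, the rows of $V_1$ and $U_2$ have second moments at most $\Lambda$, whatever $V_0$ is. Hence
\[
\cK_2\le\frac\beta2\sum_ay_a+\frac{N\Lambda}{2\kappa}\le C\beta L^2 .
\]
Finally, $T\ge\beta L^2n^2/N^2$ and $\kappa^2\ge L^2N/n$. So $L^2/T$ and $L^4\cK_2/(\kappa^2T)$ are both at most $C\kappa^2\le C\mathfrak r$, and~\eqref{sum} gives the theorem.
\end{proof}

\end{document}
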